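\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\k}{\kappa}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\Lambda}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ja}{\langle\alpha\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Regularity of capillary waves]{Gain of regularity for capillary water waves\\ by the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

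\begin{document}

\begin{abstract}
A short proof is given of Hur's theorem that two-dimensional, infinitely deep water waves with surface tension instantly gain $k/2$ derivatives if the initial data stay regular under $k$ applications of $\a\p_\a$, where $\a$ is arclength. The data may be large and the surface may overhang. The problem is written as a constant-coefficient system of order $3/2$ plus a smooth map which loses one derivative. Derivatives under the scaling vector field are derivatives along a curve of solutions, so the chain rule reduces all of them to one energy estimate for the linearized equation. The same estimate gives existence and uniqueness.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Hur \cite{Hur} showed that surface tension turns spatial localization of a water wave into smoothness. Let $\k(\a,t)$ be the curvature of the surface of a two-dimensional, infinitely deep, irrotational flow, as a function of arclength and time. Suppose that $(\a\p_\a)^j\k\in H^{k-j+7/2}$ initially for $0\le j\le k$, with matching conditions on the velocity. Her theorem states that for a short time
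\begin{equation}\label{E:intro}
t^k\|\ja^{-k}\L^{k/2+1/2}\p_\a^{k+3}\k\|_{L^2}(t)
\end{equation}
is bounded by a polynomial in the norms of the data. Here $\ja=(1+\a^2)^{1/2}$ and $\L=|\p_\a|$. We give a short proof of the whole theorem, including existence, uniqueness and the bounds under the scaling vector field
\[\G=\tfrac12t\p_t+\tfrac13\a\p_\a.\]
The precise statement is Theorem \ref{T:main}, and Remark \ref{R:compare} compares it with the wording in \cite{Hur}.

\subsection*{Formulation}
Our unknown is $U=(\theta,a)$, where $\theta$ is the tangent angle of the surface and $a$ is the tangential velocity of the fluid there. It satisfies
\begin{equation}\label{E:U}
U_t=LU+N(U),\qquad L(\theta,a)=(\L a,\theta_{\a\a}).
\end{equation}
The operator $L$ has order $3/2$ on the scale $X^s=H^{s+1/2}\times H^s$. The main structural fact is that $N$ is a $C^\infty$ map from the non-self-intersecting states in $X^s$ into $X^{s-1}$. The same holds in a weighted version of this scale.

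\subsection*{Earlier proofs of smoothing}
A gain of $1/4$ derivative, on average in time, was obtained in \cite{CHS} and \cite{ABZ}. The proof in \cite{Hur} passes to a system of second order in time. It estimates the normal derivative of the pressure, two time derivatives of the vortex sheet strength and of the Birkhoff--Rott integral, and several remainders. Each is commuted with $\p_\a^i\G^j$, and the resulting singular integrals are bounded by the Coifman--McIntosh--Meyer and $T(b)$ theorems.

Zhu \cite{Zhu} later proved microlocal smoothing for graphs over a finite depth, in any dimension, by developing a weighted and semiclassical paradifferential calculus. His setting and conclusions differ from those of Theorem \ref{T:main}. We know of no proof of that theorem other than \cite{Hur}.

\subsection*{Method of rescaled solutions}
The present proof has three steps.

First, the Birkhoff--Rott operator differs from the Hilbert transform by an operator whose kernel is square integrable, by Plancherel's theorem. The kernel is an algebraic expression in one element of a Banach algebra. Smoothness of $N$ follows without differentiating any singular integral by hand.

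Second, $\G^jU$ is essentially the $j$-th derivative of the rescaled solution with respect to the scaling parameter. Derivatives in a parameter and in $\a$ all solve the linearized equation, with sources given by the chain rule. The sources are harmless because $N$ loses only one derivative. Thus one energy estimate, in $X^2$, serves for every $k$, and nothing is commuted with $\G$.

Third, $\frac12tLU=(\G-\frac13\a\p_\a)U-\frac12tN(U)$ is an elliptic equation at each fixed time. Its left side has order $3/2$ and its right side costs one derivative and one power of $\a$. Using it $k$ times bounds \eqref{E:intro}. This step needs estimates of the nonlinearity above the unweighted regularity of the solution, which is why we carry weights in the first step.

Apart from textbook analysis, the only result quoted is Tukia's extension theorem for bi-Lipschitz curves. It is stated in the appendix, with the standard inequalities that we use.

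\subsection*{Remarks upon sources}
The angle--arclength formulation comes from \cite{HLS}, \cite{Am} and \cite{AM}. Trading $\G$ for smoothness is the strategy of \cite{Hur}; it was used for semilinear equations in \cite{dBHK}. Deducing regularity from a symmetry and smooth dependence on a parameter is Angenent's trick \cite{Ang} for parabolic equations. For capillary waves, Ifrim and Tataru \cite{IT} use the fact that the first scaling derivative solves the linearized equation. Fr\'echet derivatives of the capillary vector field are estimated, for another purpose, in \cite{SZ}.

The variable $y$ in Section \ref{SS:linear} is a form of Alinhac's good unknown \cite{Ali}, \cite{Lan}. The use of holomorphy to produce commutators follows Wu \cite{Wu}. Invertibility of the layer potential is classical (see \cite{BMO}), and our bound for the inverse combines a Rellich identity, as in \cite{Ver}, with Ahlfors' comparison of Dirichlet integrals \cite{Ahl}. The link between half-derivative regularity of a curve and Hilbert--Schmidt operators is familiar from Weil--Petersson theory \cite{TT}.

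\section{Formulation and preliminaries}\label{S:prelim}

The equations are recalled and put in first-order form. The function spaces are introduced, and the one nonlocal operator in the problem is estimated.

We write $\H$ for the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$, so that $\L=\H\p_\a$. For complex numbers, $z\cdot z'=\Re(\bar zz')$.

\subsection{Formulations}\label{SS:formulation}
The surface is a curve $z(\a,t)$ with $z_\a=e^{i\theta}$ and curvature $\k=\theta_\a$. Put
\[\M f(\a,\b)=\int_0^1f(\b+\sigma(\a-\b))\,d\sigma,\qquad
G=\M e^{i\theta}=\frac{z(\a)-z(\b)}{\a-\b}.\]
The chord-arc constant is $Q(\theta)=\inf|G|$. Clearly $|G|\le1$ and
\begin{equation}\label{E:Q}
|Q(\theta)-Q(\tilde\theta)|\le\|\theta-\tilde\theta\|_{L^\infty}.
\end{equation}
Given the vortex sheet strength $\gamma$, let
\[\overline\W=\frac1{2\pi i}PV\!\int\frac{\gamma(\b)\,d\b}{z(\a)-z(\b)},\qquad
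b=\W\cdot iz_\a,\qquad c=\W\cdot z_\a,\qquad V=\int_{-\infty}^\a\k b.\]
With the normalization of surface tension in \cite{Hur}, the water wave problem is
\begin{equation}\label{E:sheet}
\begin{aligned}
\theta_t&=b_\a+V\k,\\
\gamma_t&=2\theta_{\a\a}+((V-c)\gamma)_\a-2\W_t\cdot z_\a-\tfrac12\gamma\gamma_\a+2(V-c)\W_\a\cdot z_\a.
\end{aligned}
\end{equation}

The tangential and normal velocities of the fluid are $a=c+\frac12\gamma$ and $b$. Set
\[q=a-V,\qquad u=q_\a=a_\a-\k b,\qquad w=b_\a+\k a.\]
We have $\W_t\cdot z_\a=c_t-b\theta_t$ and $\W_\a\cdot z_\a=c_\a-b\k$. Given the first equation in \eqref{E:sheet}, the second is therefore equivalent to $a_t=(\theta_\a+Va-\frac12a^2+\frac12b^2)_\a$. Thus \eqref{E:sheet} is equivalent to
\begin{equation}\label{E:first}
(\p_t+q\p_\a)\theta=w,\qquad(\p_t+q\p_\a)a=\theta_{\a\a}+bw.
\end{equation}

Let $K$ be the operator with kernel $\ell/\pi$, where
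\[\ell(\a,\b)=\frac{G_\a}G=\frac{z_\a(\a)}{z(\a)-z(\b)}-\frac1{\a-\b}.\]
Its transpose $K^T$ has kernel $\ell^T/\pi$, with $\ell^T=G_\b/G$. Let $J=\Im K$ be the operator with kernel $\Im\ell/\pi$. The definitions give
\begin{equation}\label{E:ab}
2(a-ib)=\gamma-i(\H+K)\gamma,\quad\text{that is,}\quad 2a=(1+J)\gamma,\quad2b=(\H+\Re K)\gamma.
\end{equation}
The Cauchy transform on the curve is
\begin{equation}\label{E:Cauchy}
\mathfrak Hf:=\frac1\pi PV\!\int\frac{f(\b)z_\b(\b)}{z(\a)-z(\b)}\,d\b=e^{-i\theta}(\H+K)(e^{i\theta}f)=(\H-K^T)f.
\end{equation}

\subsection{Weighted spaces and properties of operators}\label{SS:spaces}
Fix $0<\tau\le1$ and let $\rho=\tau/\ja$. For real $s\ge0$ and an integer $m\ge0$ define
\[\|f\|_{H^s_m}=\|f\|_{H^s}+\|\rho^mf\|_{H^{s+m/2}},\qquad X^s_m=H^{s+1/2}_m\times H^s_m.\]
Thus $H^s_0=H^s$ and $X^s_0=X^s$. Constants $C$ and polynomials $P$ may change from line to line. They may depend on indices and on a lower bound $Q$ for the chord-arc constant, but never on $\tau$.

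Let $I_n=(n-1,n+1)$ for $n\in\mathbb Z$. By Lemma \ref{A:loc}, both parts of the $H^s_m$ norm are weighted $\ell^2$ sums of Sobolev norms on the $I_n$. In particular
\begin{equation}\label{E:d}
\|f\|_{H^s_m}\simeq\|f\|_{L^2}+\|f_\a\|_{H^{s-1}_m}\qquad(s\ge1).
\end{equation}

\begin{lemma}[Operators on $H^s_m$]\label{L:ops}
Let $s\ge1$ and $0\le\nu\le s+m/2$. Let $\phi$ be a smooth function on $\mathbb C$ whose derivatives are bounded. Then
\begin{gather}
\|gf\|_{H^s_m}\le C\big(\|g\|_{L^\infty}\|f\|_{H^s_m}+\|g_\a\|_{H^{s-1}_m}\|f\|_{L^\infty}\big),\label{E:prod}\\
\|\p_\a\phi(g)\|_{H^s_m}\le P(\|g\|_{L^\infty})\|g_\a\|_{H^s_m},\label{E:comp}\\
\|\H f\|_{H^s_m}+\|\rho^m\L^\nu f\|_{L^2}\le C\|f\|_{H^s_m},\label{E:H}\\
\|[\H,g]f\|_{H^s_m}\le C\|g\|_{H^s_m}\|f\|_{H^1},\label{E:comm}\\
\|\p_\a\M f\|_{L^2_\b H^s_m}\le C\|f\|_{H^{s+1/2}_m}.\label{E:M}
\end{gather}
In particular $H^s_m$ is a Banach algebra.
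\end{lemma}

\begin{proof}
Let $g_n$ be the mean of $g$ on $I_n$. Then $\|g-g_n\|_{H^\sigma(I_n)}\le C\|g_\a\|_{H^{\sigma-1}(I_n)}$ for $\sigma\ge1$. Apply Lemma \ref{A:Moser} to $(g-g_n)f$, and to $\phi(g)-\phi(g_n)$ as a function of $g-g_n$. Summing in $n$ gives \eqref{E:prod} and \eqref{E:comp}.

We prove the other three estimates first for $m=0$, where \eqref{E:H} is clear. The Fourier transform of $[\H,g]f$ is a multiple of
\[\int(\operatorname{sgn}\xi-\operatorname{sgn}\eta)\,\hat g(\xi-\eta)\hat f(\eta)\,d\eta.\]
The integrand vanishes unless $|\xi|\le|\xi-\eta|$, and $\|\hat f\|_{L^1}\le C\|f\|_{H^1}$. Young's inequality gives \eqref{E:comm}.

Next regard $\M f$ as a function of $\b$ and $\a-\b$, with dual variables $\xi$ and $\eta$. Its Fourier transform is $2\pi\hat f(\xi)/|\xi|$ if $\eta$ lies between $0$ and $\xi$, and is zero otherwise. Hence
\[\|\p_\a\M f\|_{L^2_\b H^s}^2=C\int\frac{|\hat f(\xi)|^2}{\xi^2}\int_0^{|\xi|}\eta^2\langle\eta\rangle^{2s}\,d\eta\,d\xi\le C\|f\|_{H^{s+1/2}}^2.\]

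Now let $m\ge1$ and $\sigma=s+m/2$. Let $\chi$ be the translate by $n$ of a fixed cutoff which equals $1$ on $[-2,2]$ and is supported in $(-3,3)$. Put $h=(1-\chi)f$. Away from the origin, the kernels of $\H$ and $\L^\nu$ and all their derivatives are square integrable. So $\H h$, $\L^\nu h$ and their derivatives are bounded on $I_n$ by $C\|f\|_{L^2}$. Also, on $I_n$,
\[[\H,g]f=[\H,\chi g](\chi f)+\H((1-\chi^2)gf)-g\H h,\qquad \M h=\frac1{\a-\b}\int_\b^nh.\]
The last function vanishes for $|\b-n|\le2$. For other $\b$ its $\a$-derivatives of positive order are $O(\|f\|_{L^\infty}/|\b-n|)$. Applying the case $m=0$ to the localized terms, we obtain
\begin{align*}
\|\H f\|_{H^\sigma(I_n)}+\|\L^\nu f\|_{L^2(I_n)}&\le C(\|\chi f\|_{H^\sigma}+\|f\|_{L^2}),\\
\|[\H,g]f\|_{H^\sigma(I_n)}&\le C(\|\chi g\|_{H^\sigma}+\|g\|_{L^\infty})\|f\|_{H^1},\\
\|\p_\a\M f\|_{L^2_\b H^\sigma(I_n)}&\le C(\|\chi f\|_{H^{\sigma+1/2}}+\|f\|_{L^\infty}).
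\end{align*}
Square, multiply by $\rho(n)^{2m}$ and sum, using $\sum_n\rho(n)^{2m}\le C$.
\end{proof}

\begin{definition}
A map of $\theta$, or of $U=(\theta,a)$, between Banach spaces is \emph{regular} if it has two properties. It is $C^\infty$ on the open set $\{Q(\theta)>0\}$. On each set $\{Q(\theta)\ge Q\}$, the map and each of its Fr\'echet derivatives are bounded by a polynomial in the norm of the argument, uniformly in $\tau$.
\end{definition}

Bounded multilinear expressions in regular maps are regular. Suppose that a regular map $A$ takes invertible values in a Banach algebra and that $A^{-1}$ is polynomially bounded. Then $A^{-1}$ is regular, because $d(A^{-1})=-A^{-1}(dA)A^{-1}$. Finally $\theta\mapsto e^{\pm i\theta}-1$ is regular on $H^s_m$ for $s\ge2$: it is a power series in a Banach algebra, and it is polynomially bounded by \eqref{E:d} and \eqref{E:comp}.

\subsection{Estimates of the Birkhoff--Rott integral}\label{SS:BR}

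\begin{lemma}[Estimates of $K$]\label{L:K}
For $s\ge2$, the maps
\[\theta\mapsto K\in\mathcal L(L^2,H^s_m),\qquad\theta\mapsto K^T\in\mathcal L(H^1,H^{s+1}_m)\]
are regular on $H^{s+1/2}_m$. Both operators are compact on $L^2$. Moreover $\p_\a K^T=-K\p_\a$ and $\|K^T\|_{L^2\to H^1}\le P(\|\theta\|_{H^{5/2}})$.
\end{lemma}

\begin{proof}
For functions of $(\a,\b)$ set
\[\|A\|_{\mathcal B}=\|A\|_{L^\infty}+\|A_\a\|_{L^\infty}+\|A_\a\|_{L^2_\b H^s_m}.\]
By \eqref{E:prod}, $\|\tilde AA_\a\|_{L^2_\b H^s_m}\le C\|\tilde A\|_{\mathcal B}\|A\|_{\mathcal B}$, so $\mathcal B$ is a Banach algebra. By \eqref{E:M} and the Sobolev inequality, $G=1+\M(e^{i\theta}-1)$ is regular with values in $\mathcal B$. Since $Q\le|G|\le1$, \eqref{E:comp} bounds $1/G$ polynomially in $\mathcal B$, so $1/G$ is regular too. Hence $\ell=G_\a/G$ is regular with values in $L^2_\b H^s_m$. The Cauchy--Schwarz inequality in $\b$ gives the claim for $K$. Both $K$ and $K^T$ are Hilbert--Schmidt on $L^2$.

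Locally $\ell$ and $\ell^T$ are the partial derivatives of $\log G$, so $\p_\a\ell^T=\p_\b\ell$. Integration by parts gives $\p_\a K^T=-K\p_\a$, and \eqref{E:d} gives the claim for $K^T$. In Fourier variables the same identity reads $\xi\widehat{\ell^T}=\eta\hat\ell$. Thus $|\xi\widehat{\ell^T}|^2=|\xi\hat\ell|\,|\eta\widehat{\ell^T}|$, and
\[\|\p_\a\ell^T\|_{L^2}^2\le\|\p_\a\ell\|_{L^2}\|\p_\b\ell^T\|_{L^2}=\|\p_\a\ell\|_{L^2}^2.\]
This proves the last bound.
\end{proof}

\begin{lemma}[The inverse of $1+J$]\label{L:J}
If $\theta\in H^{5/2}$ and $Q(\theta)\ge Q>0$, then $1+J$ is invertible on $L^2$ and $\|(1+J)^{-1}\|\le P(\|\theta\|_{H^{5/2}})$.
\end{lemma}

\begin{proof}
For real $f\in C_c^\infty$ consider the Cauchy integral
\[\mathcal F(\zeta)=\frac1{2\pi i}\int\frac{f(\b)z_\b(\b)}{\zeta-z(\b)}\,d\b.\]
The curve is $C^2$, so $\mathcal F$ is $C^1$ up to the curve from either side. At infinity $\mathcal F=O(|\zeta|^{-1})$ and $\mathcal F'=O(|\zeta|^{-2})$. By Plemelj's formulas its boundary values are $F_\pm=\frac12(\pm f-i\mathfrak Hf)$. By \eqref{E:Cauchy},
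\begin{equation}\label{E:jump}
F_+-F_-=f,\qquad\Im F_+=\Im F_-,\qquad2\Re F_-=-(1+J^T)f.
\end{equation}

Let $F$ be either boundary value, let $\Omega$ be the corresponding side, and let $h$ be either $\Re F$ or $\Im F$. We claim that
\begin{equation}\label{E:conj}
\|F\|_{H^{1/2}}\le C(1+\|\theta\|_{L^2})\|h\|_{H^{1/2}}.
\end{equation}
By Theorem \ref{A:Tukia}, $z$ extends to a bi-Lipschitz map of a half-plane onto $\Omega$, with constants depending only on $Q$. The trace inequality in the half-plane and Green's formula give
\[\|\L^{1/2}F\|_{L^2}^2\le C\iint_\Omega|\mathcal F'|^2=C\Big|\int\Re F\,\p_\a\Im F\,d\a\Big|\le C\|\L^{1/2}h\|_{L^2}\|\L^{1/2}F\|_{L^2}.\]
Cauchy's theorem gives $\int F^2e^{i\theta}d\a=0$. Taking the real part,
\[\big|\|\Re F\|_{L^2}^2-\|\Im F\|_{L^2}^2\big|\le\|\theta\|_{L^2}\|F\|_{L^4}^2\le C\|\theta\|_{L^2}\|F\|_{L^2}\|\L^{1/2}F\|_{L^2}.\]
Hence $\|F\|_{L^2}\le2\|h\|_{L^2}+C\|\theta\|_{L^2}\|\L^{1/2}F\|_{L^2}$, and \eqref{E:conj} follows.

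Apply \eqref{E:conj} to $F_+$ with $h=\Im F_+=\Im F_-$, and then to $F_-$ with $h=\Re F_-$. By \eqref{E:jump},
\[\|f\|_{H^{1/2}}\le P\|(1+J^T)f\|_{H^{1/2}},\qquad P=P(\|\theta\|_{H^{5/2}}).\]
By density this holds for all real $f\in H^{1/2}$. For $f\in L^2$ we apply it to $J^Tf\in H^1$ and use Lemma \ref{L:K}:
\[\|J^Tf\|_{L^2}\le P\|J^T(1+J^T)f\|_{H^{1/2}}\le P\|(1+J^T)f\|_{L^2}.\]
Thus $\|f\|_{L^2}\le P\|(1+J^T)f\|_{L^2}$. Since $J^T$ is compact, $1+J^T$ is invertible. So is its adjoint $1+J$, with the same bound.
\end{proof}

\section{Reformulation and the main result}\label{S:reform}

The problem is brought to the form \eqref{E:U} and the theorem is stated. The single energy estimate of the paper is then derived.

\subsection{Reformulation}\label{SS:reform}
By \eqref{E:ab} and Lemma \ref{L:J}, the pair $U=(\theta,a)$ determines $\gamma$, and hence $b,V,q,u,w$. The system \eqref{E:first} is \eqref{E:U} with
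\[N(U)=\big((b-\H a)_\a+V\k,\ bw-qa_\a\big).\]
The map $N$ commutes with translations.

\begin{proposition}[Estimates of $N$]\label{P:N}
For $s\ge2$ the following are regular functions of $U\in X^s_m$:
\begin{gather*}
\gamma,\ b\in H^s_m,\qquad u,\ w\in H^{s-1}_m,\qquad V\in L^\infty,\qquad V_\a\in H^{s-1/2}_m,\\
b-\H a\in H^{s+1/2}_m,\qquad r:=w-\H u\in H^{s+1/2}_m,\qquad N(U)\in X^{s-1}_m.
\end{gather*}
\end{proposition}

\begin{proof}
By Lemmas \ref{L:K} and \ref{L:J}, $\gamma=2(1+J)^{-1}a$ is regular in $L^2$. Then $\gamma=2a-J\gamma$ and $b$ are regular in $H^s_m$. The rest of the first line follows from \eqref{E:prod} and $\|V\|_{L^\infty}\le\|\k\|_{L^2}\|b\|_{L^2}$.

Put $\p_z=e^{-i\theta}\p_\a$, $f=e^{-i\theta}\gamma$ and $F=e^{-i\theta}(a-ib)$. Then
\[a-ib=e^{i\theta}F,\qquad u-iw=e^{2i\theta}\p_zF,\]
and $2F=f-i\mathfrak Hf$ by \eqref{E:ab} and \eqref{E:Cauchy}. Lemma \ref{L:K} gives $\p_\a\mathfrak H=(\H+K)\p_\a$, so $\mathfrak H$ commutes with $\p_z$. Hence, for $j=0,1$,
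\[2\p_z^jF=(1-i\H)\p_z^jf+iK^T\p_z^jf.\]
Since $(1+i\H)(1-i\H)=0$, with $g=e^{i(j+1)\theta}$ we get
\[(1+i\H)(g\,\p_z^jF)=\tfrac i2g(1+i\H)K^T\p_z^jf+i[\H,g-1]\p_z^jF.\]
Both $\p_z^jf$ and $\p_z^jF$ are regular in $H^1$. By Lemma \ref{L:K} and \eqref{E:comm}, the right side is regular in $H^{s+1/2}_m$. The imaginary part of the left side is $\H a-b$ for $j=0$ and $\H u-w$ for $j=1$. The claim for $N$ now follows from \eqref{E:prod}.
\end{proof}

\subsection{Statement of the main result}\label{SS:result}
Let $\theta_0,\gamma_0$ be real initial data. Denote by $\k_1$ the initial value of $\k_t$ dictated by \eqref{E:sheet}, namely
\begin{equation}\label{E:k1}
\k_1=(b_\a+V\k)_\a=b_{\a\a}+\k^2b+V\k_\a\qquad\text{evaluated at }(\theta_0,\gamma_0).
\end{equation}
For an integer $k\ge0$ put
\[\Phi_k=\sum_{j=0}^k\Big(\|(\a\p_\a)^j\theta_0\|_{H^{k-j+9/2}}+\|(\a\p_\a)^j\k_1\|_{H^{k-j+2}}+\|(\a\p_\a)^j\gamma_0\|_{L^2}\Big).\]

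\begin{theorem}[The main result]\label{T:main}
Suppose that $Q(\theta_0)\ge Q>0$ and $\Phi_k<\infty$. There is $T>0$, depending only on $k$, $Q$ and $\Phi_k$, such that \eqref{E:sheet} has a solution
\[(\theta,\gamma)\in C([0,T];H^{k+9/2}\times H^{k+4})\]
with these data and with $Q(\theta(t))\ge Q/2$. It is unique among solutions with $Q(\theta(t))>0$ for which $(\theta,\gamma,\k_t)$ is continuous in $H^{9/2}\times L^2\times H^2$.

Let $(g,s_g)$ be any of the pairs
\[(\k,\tfrac72),\qquad(\k_t,2),\qquad(u,3),\qquad(u_t,\tfrac32).\]
Then $g\in C([0,T];H^{k+s_g})$ and, for every $t\in[0,T]$,
\begin{equation}\label{E:mainG}
\sum_{j=0}^k\|\G^jg\|_{H^{k-j+s_g}}(t)\le P(\Phi_k).
\end{equation}
For every $t\in(0,T]$, real $\nu\ge0$ and integer $n\ge0$ with $\nu+n\le s_g+3k/2$,
\begin{equation}\label{E:maint}
t^k\|\ja^{-k}\L^\nu\p_\a^ng\|_{L^2}(t)\le P(\Phi_k).
\end{equation}
The polynomial $P$ depends only on $Q$ and the indices.
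\end{theorem}

The choice $g=\k$, $\nu=(k+1)/2$, $n=k+3$ bounds \eqref{E:intro}.

\begin{remark}[Comparison with {\cite[Theorem 3.2]{Hur}}]\label{R:compare}
The conclusions for $u$ and $u_t$ are half a derivative stronger than those in \cite{Hur}. Three points of wording deserve comment.

(i) The quantity $\Phi_k$ in \cite{Hur} dominates ours, since it also contains norms of $u$ and $u_t$ at $t=0$. Its finiteness is implicit there, and is forced by the conclusion at $t=0$. It does not follow from the printed condition $(\a\p_\a)^j\gamma_0\in H^{k-j+5/2}$ alone, because $\k_1=\frac12\H\gamma_{0\a\a}$ when $\theta_0=0$.

(ii) We do not require $z_0(\a)-\a\to0$ at both ends. In arclength this would force $\int(1-\cos\theta_0)=0$.

(iii) Hur states the theorem for a second-order system in $(\k,u)$, which she derives from \eqref{E:sheet} and treats as equivalent to it. We work with \eqref{E:sheet} itself. Her equation for $\k_t$ has the term $+u\k$, where differentiation of \eqref{E:first} gives $-u\k$. This changes $\k_1$ by a product bounded by a multiple of the square of her $\Phi_k$, so it does not affect the hypotheses or the bounds.
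\end{remark}

\subsection{Estimates of the linearized equation}\label{SS:linear}
To construct solutions we add a viscosity $0\le\e\le1$:
\begin{equation}\label{E:visc}
U_t=LU+N(U)+\e U_{\a\a}.
\end{equation}
Let $U\in L^\infty_tX^4$ solve \eqref{E:visc} on a compact interval, with $Q(\theta)\ge Q$. The linearized equation for $\dot U=(\dot\theta,\dot a)$, with a source $f=(f_1,f_2)$, is
\begin{equation}\label{E:lin}
\dot U_t=L\dot U+dN(U)\dot U+\e\dot U_{\a\a}+f.
\end{equation}
Define
\[y=\dot a-b\dot\theta,\qquad Y=\L^{1/2}\dot\theta+iy,\qquad E(\dot U)=\|Y\|_{H^2}^2+\|\dot\theta\|_{L^2}^2.\]
Since $\|b\|_{H^2}\le P(\|U\|_{X^2})$, each of $E(\dot U)$ and $\|\dot U\|_{X^2}^2$ is at most $P(\|U\|_{X^2})$ times the other.

\begin{proposition}[The energy estimate]\label{P:lin}
Let $\dot U,f\in L^\infty_tX^2$ satisfy \eqref{E:lin}.
\begin{enumerate}
\item If $\dot U\in L^\infty_tX^4$, then $\frac d{dt}E(\dot U)\le P(\|U\|_{X^4})\big(E(\dot U)+\|f\|_{X^2}^2\big)$.
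\item If $\e=0$, then $\dot U$ is continuous in time with values in $X^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
A dot denotes the derivative of a function of $U$ in the direction $\dot U$. Write $O_s$ for a function whose $H^s$ norm is at most $P(\|U\|_{X^4})(\|\dot U\|_{X^2}+\|f\|_{X^2})$. Proposition \ref{P:N} with $s=2$ shows that
\[\dot b=O_2,\qquad\dot r=O_{5/2},\qquad\dot b-\H\dot a=O_{5/2},\qquad\dot V_\a=O_{3/2},\]
and that $\|\dot V\|_{L^\infty}$ obeys the same bound. With $s=4$ it bounds $b$ in $H^4$ and $u,w$ in $H^3$.

Let $\D=\p_t+q\p_\a-\e\p_\a^2$. By \eqref{E:first}, equation \eqref{E:lin} reads
\[\D\dot\theta=\dot w-\k\dot q+f_1,\qquad\D\dot a=\dot\theta_{\a\a}+b\dot w+w\dot b-a_\a\dot q+f_2.\]
In the first equation insert $\dot w=\H\dot u+\dot r$, $\dot u=y_\a+b_\a\dot\theta-\k\dot b$ and $\dot q=\dot a-\dot V$. By \eqref{E:prod} and \eqref{E:comm},
\begin{equation}\label{E:Dtheta}
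\begin{aligned}
\D\dot\theta&=\L y+\H(b_\a\dot\theta)+\dot r+\k\dot V-[\H,\k]\dot b-\k\H(\dot b-\H\dot a)+f_1\\
&=\L y+O_{5/2}.
\end{aligned}
\end{equation}
Next subtract $b$ times the first equation from the second. The terms $b\dot w$ cancel, leaving
\begin{equation}\label{E:Dy}
\begin{aligned}
\D y&=\dot\theta_{\a\a}+w\dot b-u\dot q-(\D b)\dot\theta+f_2-bf_1+2\e b_\a\dot\theta_\a\\
&=\dot\theta_{\a\a}+O_2+\e O_1.
\end{aligned}
\end{equation}
Here $\D b$ is bounded in $H^2$, because $b_t=db(U)U_t$ and $U_t$ is bounded in $X^2$.

The inequality $\big||\xi|^{1/2}-|\eta|^{1/2}\big||\eta|\le|\xi-\eta||\eta|^{1/2}$ gives
\[\|[\L^{1/2},q]\dot\theta_\a\|_{H^2}\le C\|q_\a\|_{H^2}\|\dot\theta\|_{H^{5/2}},\]
first for compactly supported $q$, and then for our bounded $q$ by cutting off. Hence \eqref{E:Dtheta} and \eqref{E:Dy} combine into
\begin{equation}\label{E:Y}
Y_t+qY_\a+i\L^{3/2}Y-\e Y_{\a\a}=O_2+\e O_1.
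\end{equation}

For (1), pair \eqref{E:Y} with $Y$ in $H^2$ and take the real part. The dispersive term drops out. After integration by parts the transport term contributes at most $C\|u\|_{H^2}\|Y\|_{H^2}^2$. The last term contributes at most $\e\|O_1\|_{H^1}\|Y\|_{H^3}$, and the top-order part of this is absorbed by $\e\|Y_\a\|_{H^2}^2$. Finally $\dot\theta_t=O_0$ by \eqref{E:Dtheta}.

For (2), mollify $Y$ in $\a$. By Lemma \ref{A:Fried} and the Leibniz rule, the mollifications solve \eqref{E:Y} with right sides which converge in $L^2_tH^2$. Apply the same pairing to their differences, forward and backward from a time at which $Y\in H^2$. It shows that they are Cauchy in $C_tH^2$. Thus $Y\in C_tH^2$, and $\dot\theta\in C_tL^2$ since $\dot\theta_t=O_0$. It follows that $\dot\theta\in C_tH^{5/2}$ and $\dot a=y+b\dot\theta\in C_tH^2$.
\end{proof}

\section{Gain of regularity}\label{S:proof}

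Solutions are constructed for data depending on a parameter. The parameter is then taken to be the scale, which gives \eqref{E:mainG}. The equation converts these bounds into \eqref{E:maint}.

\subsection{Energy estimates under $\p_\a$ and a parameter}\label{SS:family}

\begin{proposition}[Families of solutions]\label{P:family}
Let $U_0^\mu$, $|\mu|\le1$, be data with $Q(\theta_0^\mu)\ge Q$. For $0\le j\le k$ suppose that $\mu\mapsto U_0^\mu$ is $C^j$ into $X^{k+4-j}$ and that $\|\p_\mu^jU_0^\mu\|_{X^{k+4-j}}\le A$.

Then there are $T=T(k,Q,A)\in(0,1]$ and solutions $U^\mu\in C([0,T];X^{k+4})$ of \eqref{E:U} with these data and with $Q(\theta^\mu)\ge Q/2$. Their distributional derivatives satisfy
\begin{equation}\label{E:family}
\|\p_\mu^jU^\mu\|_{L^\infty_{\mu,t}X^{k+4-j}}+\|\p_t\p_\mu^jU^\mu\|_{L^\infty_{\mu,t}X^2}\le P(A)\qquad(0\le j\le k).
\end{equation}
Solutions of \eqref{E:U} in $L^\infty_tX^4$ with $\inf_tQ(\theta)>0$ are determined by their data.
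\end{proposition}

\begin{proof}
\emph{Approximate solutions.} For small $\e>0$ we solve \eqref{E:visc} with the data $e^{\e\p_\a^2}U_0^\mu$. By \eqref{E:Q} their chord-arc constants are at least $3Q/4$. The Fourier multiplier $e^{tL}$ is bounded on $X^s$ for $t\le1$. So $e^{t(L+\e\p_\a^2)}$ maps $X^{s-1}$ to $X^{s+\delta}$ with norm at most $C_\e t^{-(1+\delta)/2}$, for $\delta=0,\frac12$.

Since $N:X^s\to X^{s-1}$ is regular, the case $\delta=0$ makes Duhamel's formula a contraction in $C_tX^s$ for a short time. The fixed point is $C^k$ in $\mu$ by the implicit function theorem. The case $\delta=\frac12$ turns a bound in $X^s$ into a bound in $X^{s+1/2}$. Thus the solution lies in every $X^s$, is $C^k$ in $\mu$ there, and continues as long as $\|U\|_{X^4}$ and $1/Q(\theta)$ stay bounded.

\emph{Uniform bounds.} Let $\p^\omega=\p_\a^i\p_\mu^j$, with $1\le i+j\le k+2$ and $j\le k$. Because $N$ commutes with translations, the chain rule applies to $\p_\a$ as well as to $\p_\mu$. It shows that $\dot U=\p^\omega U$ solves \eqref{E:lin}, where $f$ is a linear combination of terms
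\begin{equation}\label{E:source}
d^lN(U)(\p^{\omega_1}U,\dots,\p^{\omega_l}U),\qquad l\ge2,\quad\omega_1+\dots+\omega_l=\omega,\quad\omega_p\ne0.
\end{equation}
Put $\mathcal E=\|U\|_{X^2}^2+\sum_\omega E(\p^\omega U)$, and work on an interval where $Q(\theta)\ge Q/2$. Then
\[\sum_{j\le k}\|\p_\mu^jU\|_{X^{k+4-j}}\le P(\mathcal E),\qquad\mathcal E(0)\le P(A).\]
Each $\omega_p$ in \eqref{E:source} has order at most $k+1$, so $\|\p^{\omega_p}U\|_{X^3}\le P(\mathcal E)$. As $N:X^3\to X^2$ is regular, $\|f\|_{X^2}\le P(\mathcal E)$. The equation also gives $\|\p_t\p_\mu^jU\|_{X^2}\le P(\mathcal E)$ for $j\le k$. By Proposition \ref{P:lin}(1),
\[\frac{d\mathcal E}{dt}+\|\theta_t\|_{L^\infty}\le P(\mathcal E).\]
By continuity and \eqref{E:Q}, we have $\mathcal E\le\mathcal E(0)+1$ and $Q(\theta)\ge Q/2$ up to a time $T(k,Q,A)$ independent of $\e$. So the approximate solutions exist on $[0,T]$ and satisfy \eqref{E:family}.

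\emph{Convergence and uniqueness.} Let $U$ and $\tilde U$ solve \eqref{E:visc} with viscosities $\e,\tilde\e\ge0$. Suppose that both are bounded in $X^4$, with chord-arc constants bounded below, and let $C$ depend on these bounds. The difference $Z=\tilde U-U$ solves \eqref{E:lin} with
\[f=N(\tilde U)-N(U)-dN(U)Z+(\tilde\e-\e)\tilde U_{\a\a}.\]
The first three terms together are at most $C\|Z\|_{X^3}^2$ in $X^2$. When $\|Z\|_{X^3}$ is small this is Taylor's formula, since by \eqref{E:Q} the chord-arc constant is bounded below on the segment from $U$ to $\tilde U$. Otherwise it holds because each term is bounded. Now $\|Z\|_{X^3}^2\le\|Z\|_{X^2}\|Z\|_{X^4}$. Proposition \ref{P:lin}(1) and Gronwall's inequality therefore give
\[\sup_t\|Z\|_{X^2}\le C\big(\|Z(0)\|_{X^2}+|\tilde\e-\e|\big).\]
Taking $\e=\tilde\e=0$ proves uniqueness. The approximate solutions converge in $X^2$, hence in $X^3$, uniformly in $(\mu,t)$. The limit solves \eqref{E:U}, and \eqref{E:family} passes to it by weak-$*$ compactness.

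\emph{Continuity.} For fixed $\mu$, the function $\p_\a^{k+2}U\in L^\infty_tX^2$ solves \eqref{E:lin} with $\e=0$. Its source \eqref{E:source} lies in $L^\infty_tX^2$. Proposition \ref{P:lin}(2) gives $U\in C([0,T];X^{k+4})$.
\end{proof}

\subsection{Estimates under $\G$}\label{SS:scaling}
Write $S_\mu f(\a)=f(e^{\mu/3}\a)$. We first express the hypothesis in terms of $U_0=(\theta_0,a_0)$.

\begin{lemma}[The initial data]\label{L:data}
For $0\le j\le k$ we have $\|(\a\p_\a)^jU_0\|_{X^{k+4-j}}\le P(\Phi_k)$.
\end{lemma}

\begin{proof}
Fix $j$, let $s=k+4-j$, and drop the subscript $0$. Let $Z^\sigma$ be the space with norm $\sum_{i\le j}\|(\a\p_\a)^if\|_{H^\sigma}$. It consists of those $f$ for which $\mu\mapsto S_\mu f$ is $C^j$ into $H^\sigma$. By hypothesis $\theta\in Z^{s+1/2}$, $\k_1\in Z^{s-2}$ and $\gamma\in Z^0$. All bounds below are polynomial in $\Phi_k$.

The map $(\theta,\gamma)\mapsto K\gamma$ commutes with $S_\mu$. Lemma \ref{L:K} and the chain rule give $K\gamma\in Z^s$, and so $b\in Z^0$ by \eqref{E:ab}.

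For integers $0\le n\le s-2$, the expression $\k^2b+V\k_\a$ is a bounded trilinear function of $(\k,\k,b)\in H^{s-1/2}\times H^{s-1/2}\times H^n$ with values in $H^n$. It too commutes with $S_\mu$. So by \eqref{E:k1}, $b\in Z^n$ implies $b_{\a\a}\in Z^n$, and hence $b\in Z^{n+2}$. By induction $b\in Z^s$. Then \eqref{E:ab} gives $\gamma\in Z^s$ and $a\in Z^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, apart from \eqref{E:maint}]
By Lemma \ref{L:data}, Proposition \ref{P:family} applies with $A=P(\Phi_k)$ to
\[U_0^\mu=(S_\mu\theta_0,\ e^{\mu/6}S_\mu a_0),\]
since dilation does not change the chord-arc constant. Let $U=(\theta,a)$ be the solution with $\mu=0$. By Proposition \ref{P:N} it gives the asserted solution $(\theta,\gamma)$. Any solution in the stated uniqueness class is bounded in $X^4$, by Lemma \ref{L:data} with $k=0$ at each time. So uniqueness follows too.

The system \eqref{E:first} is scale invariant. After halving $T$, uniqueness gives
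\[U^\mu(t)=(S_\mu\theta,\ e^{\mu/6}S_\mu a)(e^{\mu/2}t)\qquad(|\mu|\le1,\ 0\le t\le T).\]
Consequently $\p_\mu^jU^\mu$ is, as a distribution, the same rescaling of
\[U_j:=(\G+B)^jU,\qquad B=\operatorname{diag}(0,\tfrac16).\]
By \eqref{E:family}, $U_j$ is essentially bounded in $X^{k+4-j}$ and Lipschitz in time into $X^2$. So it is continuous into $X^{7/2}$, and at every time
\begin{equation}\label{E:Uj}
\|U_j(t)\|_{X^{k+4-j}}\le P(\Phi_k)\qquad(0\le j\le k).
\end{equation}
In particular $\mu\mapsto U^\mu(t)$ is $C^k$ into $X^{7/2}$ near $\mu=0$.

It follows that, for a map $\Psi$ which is regular on $X^{7/2}$, the derivative $\p_\mu^j\Psi(U^\mu)|_{\mu=0}$ is a linear combination of the terms $d^l\Psi(U)(U_{j_1},\dots,U_{j_l})$ with $j_1+\dots+j_l=j$. If $\Psi$ is also regular from $X^s_m$ to a space $\mathcal Y$, where $s\ge7/2$, then
\begin{equation}\label{E:chain}
\big\|\p_\mu^j\Psi(U^\mu)|_{\mu=0}\big\|_{\mathcal Y}\le P\Big(\sum_{i\le j}\|U_i\|_{X^s_m}\Big).
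\end{equation}
Indeed the derivatives of $\Psi$ on $X^s_m$ are restrictions of its derivatives on $X^{7/2}$.

Each quantity $g$ in the theorem is a function of $U$, since
\[\k=\theta_\a,\quad\k_t=(b_\a+V\k)_\a,\quad u=a_\a-\k b,\quad u_t=du(U)(LU+N(U)).\]
By Proposition \ref{P:N},
\begin{equation}\label{E:g}
g:X^s_m\to H^{s-4+s_g}_m\quad\text{is regular for }s\ge7/2.
\end{equation}
This gives the continuity of $g$ in time. Each $g$ is also homogeneous: for some constant $c_g$ we have $g(U^\mu)(t)=e^{c_g\mu}S_\mu g(e^{\mu/2}t)$. Hence $(\G+c_g)^jg=\p_\mu^jg(U^\mu)|_{\mu=0}$. Now \eqref{E:mainG} follows from \eqref{E:Uj} and \eqref{E:chain}, with $m=0$ and $s=k+4-j$.
\end{proof}

\subsection{Weighted estimates}\label{SS:weighted}

\begin{proof}[Proof of \eqref{E:maint}]
Fix $t\in(0,T]$ and take $\tau=t$, so that $\rho=t/\ja$. We show by induction on $m$ that
\begin{equation}\label{E:induct}
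\|U_j(t)\|_{X^{k+4-j}_m}\le P(\Phi_k)\qquad\text{whenever }j+m\le k.
\end{equation}
The case $m=0$ is \eqref{E:Uj}. Assume \eqref{E:induct} for some $m$, let $j+m+1\le k$, and put $s=k+4-j$.

Differentiating \eqref{E:U} in $\mu$ gives $\p_tU_j=LU_j+N_j$, where $N_j=\p_\mu^jN(U^\mu)|_{\mu=0}$. Since $U_{j+1}=(\G+B)U_j$, we obtain
\begin{equation}\label{E:elliptic}
\tfrac12\rho\,LU_j=\frac1{\ja}\Big(U_{j+1}-BU_j-\frac t2N_j\Big)-\frac{\a}{3\ja}\,\p_\a U_j.
\end{equation}
By the induction hypothesis, $U_{j+1}$, $U_j$ and $\p_\a U_j$ are bounded in $X^{s-1}_m$. So is $N_j$, by \eqref{E:chain} and Proposition \ref{P:N}. The factors $1/\ja$ and $\a/\ja$ are bounded multipliers on every Sobolev space. Multiplying \eqref{E:elliptic} by $\rho^m$, we find that $\rho^{m+1}LU_j$ is bounded in $X^{s-1+m/2}$. Together with \eqref{E:Uj}, this says that $LU_j$ is bounded in $X^{s-3/2}_{m+1}$.

Write $U_j=(\theta_j,a_j)$. We have bounded $\H\p_\a a_j$ in $H^{s-1}_{m+1}$ and $\p_\a^2\theta_j$ in $H^{s-3/2}_{m+1}$. By \eqref{E:H} and \eqref{E:d}, $U_j$ is bounded in $X^s_{m+1}$. This completes the induction.

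Take $m=k$ and $j=0$. By \eqref{E:g}, $\|g\|_{H^{k+s_g}_k}\le P(\Phi_k)$. Since $\L^\nu\p_\a^n=\L^{\nu+n}(-\H)^n$, estimate \eqref{E:H} gives \eqref{E:maint}.
\end{proof}

\appendix

\section{Standard results}

The results quoted in the text are collected here.

\begin{lemma}[Localization]\label{A:loc}
For $\sigma\ge0$, $m\ge0$ and $R\ge1$,
\[\|\rho^mf\|_{H^\sigma(\R)}^2\simeq\sum_{n\in\mathbb Z}\rho(n)^{2m}\|f\|_{H^\sigma(n-R,n+R)}^2,\]
with constants independent of $\tau$.
\end{lemma}

For $m=0$ see \cite[Section 2.4.7]{Tri}. The general case follows because $\rho/\rho(n)$, its reciprocal and their derivatives are bounded on $(n-R,n+R)$, uniformly in $n$ and $\tau$.

\begin{lemma}[Moser's inequalities]\label{A:Moser}
On an interval of length two, for $\sigma\ge1$,
\[\|gf\|_{H^\sigma}\le C(\|g\|_{L^\infty}\|f\|_{H^\sigma}+\|g\|_{H^\sigma}\|f\|_{L^\infty}).\]
If $\phi$ is smooth with bounded derivatives and $\phi(0)=0$, then
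\[\|\phi(g)\|_{H^\sigma}\le P(\|g\|_{L^\infty})\|g\|_{H^\sigma},\]
where $P$ depends only on $\sigma$ and on bounds for finitely many derivatives of $\phi$.
\end{lemma}

See \cite[Chapter 3]{Tay} for the line, and apply an extension operator.

\begin{lemma}[Friedrichs' lemma]\label{A:Fried}
Let $j_\delta$ be a standard mollifier, let $q$ be bounded and Lipschitz, and let $g\in L^2$. Then $q\,(j_\delta*g_\a)-j_\delta*(qg_\a)$ is bounded in $L^2$ by $C\|q_\a\|_{L^\infty}\|g\|_{L^2}$ and tends to zero in $L^2$ as $\delta\to0$.
\end{lemma}

\begin{theorem}[Tukia \cite{Tuk}; see also {\cite[Theorems 1.1 and 1.2]{Kov}}]\label{A:Tukia}
If $z:\R\to\mathbb C$ satisfies $Q|\a-\b|\le|z(\a)-z(\b)|\le|\a-\b|$ for all $\a,\b$, with $Q>0$, then $z$ extends to a bi-Lipschitz homeomorphism of $\mathbb C$ whose constants depend only on $Q$.
\end{theorem}

\end{document}
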